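# Reading off the twisting: a short proof of Markl's theorems on natural braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markl proved that all natural $A_\infty$- or $L_\infty$-braces extending a square-zero operator $\Delta$ are twistings of $\Delta$ by unique automorphisms. He deduced a characterization of the Börjeson and Koszul braces. We show that the automorphism is the part of the braces in which $\Delta$ is applied last. This proves the first theorem in a few lines, without cohomology or induction. The characterization then follows by evaluating on explicit algebras. An appendix proves a reduction that the original paper asserts without proof.

## 1. Statements

### Setting

A *$\Delta$-algebra* is a graded associative algebra, not necessarily unital, with a linear map $\Delta$ of degree $1$ such that $\Delta^2=0$. No Leibniz rule is assumed. The ground ring is a field of characteristic zero unless stated otherwise. We treat the *associative case* and the *(graded) commutative case* together. Formulas are written for inputs of degree $0$ and extended by the Koszul sign rule.

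Let $F$ be the free $\Delta$-algebra on generators $x_1,x_2,\dots$ of degree $0$, and let $F^2$ be the span of all products in $F$. As an algebra, $F$ is free on the $x_i$ and on symbols $\Delta w$, where $w$ runs over the monomials that are not themselves such symbols. These symbols are linearly independent modulo $F^2$, so

$$r\in F^2\ \text{ and }\ \Delta r\in F^2\quad\Longrightarrow\quad r=0. \tag{1}$$

A *natural operation* of arity $n$ is an element of $F$ that is multilinear in $x_1,\dots,x_n$, and symmetric in the commutative case. This includes the natural transformations of [M], by the usual argument. Such a transformation is determined by its value on $(x_1,\dots,x_n)$, and naturality under each substitution $x_i\mapsto 2x_i$ makes that value multilinear.

Put $\mu_n=x_1\cdots x_n$. The operations of degree $0$ are the linear combinations of permutations of $\mu_n$.

Write $\alpha\circ\beta$ for the sum of all insertions of $\beta$ into $\alpha$. Here $\beta$ is applied to an interval of the inputs in the associative case, and to a subset in the commutative case. Extend $\circ$ bilinearly to sequences of operations. *Natural braces* are sequences $m=(m_1,m_2,\dots)$ of natural operations of degree $1$ with

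$$m_1=\Delta,\qquad m\circ m=0.$$

A *natural automorphism* is a sequence $\phi=(\mathrm{id},\phi_2,\phi_3,\dots)$ of natural operations of degree $0$. On the tensor (respectively symmetric) coalgebra, $\phi$ defines an automorphism $\hat\phi$ and $m$ defines a coderivation $\hat m$. We call $m$ the *twisting* of $\Delta$ by $\phi$ if $\hat m=\hat\phi^{-1}\hat\Delta\hat\phi$.

For $\alpha$ of degree $0$, put $\delta\alpha=\Delta\alpha-\alpha\circ\Delta$. For example, $\delta\mu_2(a,b)=\Delta(ab)-\Delta(a)b-a\Delta(b)$.

**Theorem A** ([M, Theorems 4.1 and 4.9], with a formula added). *Any natural braces $m$ are the twisting of $\Delta$ by a unique natural automorphism $\phi$. It is determined by*

$$m_n\equiv\Delta\phi_n \pmod{F^2}.$$

*Moreover, $m_2=\delta\mu_2$ if and only if $\phi_2=\mu_2$.*

The *Börjeson braces* [B] are $b_1=\Delta$, $b_2=\delta\mu_2$ and, for $n\ge3$,

$$b_n=\Delta(a_1\cdots a_n)-\Delta(a_1\cdots a_{n-1})a_n-a_1\Delta(a_2\cdots a_n)+a_1\Delta(a_2\cdots a_{n-1})a_n .$$

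The *Koszul braces* [K] are

$$\Phi_n=\sum_{\emptyset\ne S\subseteq\{1,\dots,n\}}(-1)^{n-|S|}\,\Delta\Big(\prod_{i\in S}a_i\Big)\prod_{i\notin S}a_i .$$

Braces with integer coefficients make sense over every commutative ring. Following [M, §1.1], we call them

- *hereditary* if, over every ring, $m_n=0$ on an algebra implies $m_{n+1}=0$ on that algebra;
- *recursive* if, over every ring, an operator $\Delta$ with $m_n=0$ is determined by its values on products of fewer than $n$ generators.

**Theorem B** ([M, Theorems 4.3 and 4.11]). *Let $m$ be natural braces with integer coefficients such that*

(i) $m_2=\delta\mu_2$;

(ii) *the coefficient of $\Delta(a_1a_2a_3)$ in $m_3$ is $\pm1$;*

(iii) *$m$ is hereditary.*

*In the commutative case, $m=\Phi$. In the associative case, $m=b$ provided that either $m$ is recursive or $\phi_3$ is a multiple of $\mu_3$. Conversely, $\Phi$ and $b$ are recursive natural braces satisfying* (i)–(iii).

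### Previous work and what is new

That $\Phi$ and $b$ are braces is shown in [BDA] and [B]. Their descriptions as twistings are developed in [M, M2, MR, DSV]. Manetti [Man] proves a uniqueness theorem with different axioms. The only proof of Theorems A and B that I know is Markl's. It compares with ours as follows.

| Step | Proof in [M] | Proof here |
|---|---|---|
| Theorem A | An acyclic complex of decorated trees, an infinite sequence of corrections, and a second induction for uniqueness | A closed formula and one use of (1) |
| Excluding $\phi_3=-\mu_3$ | Expanding $m_4$ and solving a polynomial system in seven unknowns | One explicit algebra in each case |
| Arities $\ge4$ | Acyclicity and an analysis of an ideal in the free algebra | The operators $\mathrm{id}$ and $d^2/dx^2$ |

The map "remove the outermost $\Delta$" is Markl's contracting homotopy. The new observation is that a single application of it to $m$ gives all of $\phi$. Sections 2 and 3 replace the whole argument of [M]. They also cover the commutative case, whose proofs are omitted there.

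The proof of [M, Proposition 4.5] begins by asserting, without argument, that $\phi_3$ is a multiple of $\mu_3$. A reader who takes this as part of the hypotheses can stop after Section 3. The appendix derives it from recursivity.

We use the definition of recursivity given above. In [M] it is said to be equivalent to the condition that $\Delta(a_1\cdots a_n)$ has coefficient $\pm1$ in every $m_n$. The two conditions can differ when $\phi$ has permuted terms. Neither [M] nor this paper decides whether the coefficient condition alone suffices when $\phi_3$ has such terms.

## 2. Proof of Theorem A

Both $\hat\phi\hat m$ and $\hat\Delta\hat\phi$ are coderivations along $\hat\phi$, so they agree if and only if their projections to the cogenerators agree. Thus $m$ is the twisting by $\phi$ if and only if

$$\phi\circ m=\Delta\phi. \tag{2}$$

A monomial of degree $1$ either has the form $\Delta(\text{word})$ or lies in $F^2$. So we can write, uniquely,

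$$m=\Delta\phi+p,$$

where $\phi$ is a natural automorphism and every component of $p$ lies in $F^2$.

**Existence.** Put $r=\phi\circ m-\Delta\phi$. Then

$$r=p+\sum_{j\ge2}\phi_j\circ m,\qquad\quad \Delta r=(\Delta\phi)\circ m=(m-p)\circ m=-p\circ m .$$

Substituting into a product gives a product, so both $r$ and $\Delta r$ have all their components in $F^2$. By (1), $r=0$. This is (2).

**Uniqueness.** If $\psi$ is a natural automorphism with $\psi\circ m=\Delta\psi$, then $m\equiv\Delta\psi\pmod{F^2}$. Hence $\psi=\phi$.

Finally, (2) gives $m_2=\delta\phi_2$, and $\delta\mu_2\equiv\Delta\mu_2\pmod{F^2}$. This proves the last assertion. ∎

We will use (2) in the form

$$m_n=\delta\phi_n-\sum_{1<j<n}\phi_j\circ m_{n+1-j}\qquad(n\ge2). \tag{3}$$

If $m$ has integer coefficients, then so does $\phi$, and (3) holds over every ring.

## 3. Proof of Theorem B

### The classical braces

Inclusion–exclusion over intervals, respectively subsets, gives

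$$\Delta\mu_n=\sum_j\mu_j\circ b_{n+1-j},\qquad \Delta\mu_n=\sum_j\mu_j\circ\Phi_{n+1-j}.$$

The second identity is the inversion formula of [MR]. By (2), $b$ and $\Phi$ are the twistings of $\Delta$ by $(\mu_1,\mu_2,\mu_3,\dots)$. In particular they are natural braces.

They satisfy (i) and (ii). They are recursive because the vanishing of the $n$-th brace expresses $\Delta(a_1\cdots a_n)$ through values of $\Delta$ on shorter products. Heredity is trivial for $n=1$. For $n\ge2$ it follows from these recursions, which are immediate from the definitions (cf. [A, B]):

$$\begin{aligned}
b_{n+1}(\dots,u,v)&=b_n(\dots,uv)-b_n(\dots,u)v,\\
\Phi_{n+1}(\dots,u,v)&=\Phi_n(\dots,uv)-\Phi_n(\dots,u)v-\Phi_n(\dots,v)u .
\end{aligned}$$

### Uniqueness

Let $m$ satisfy the hypotheses. We must show that $\phi_n=\mu_n$ for all $n$. By (i), $\phi_2=\mu_2$. By (ii), together with the appendix in the recursive associative case, $\phi_3=\pm\mu_3$.

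All our test algebras have the same form. Given an ungraded algebra $R$ and a linear map $D\colon R\to R$, take $R\oplus R\eta$, where $\eta$ is central of degree $1$ and $\eta^2=0$. Put $\Delta(r+s\eta)=D(r)\eta$. For degree reasons, a brace vanishes when one of its inputs lies in $R\eta$. So only inputs in $R$ need checking.

**Step 1: $\phi_3\neq-\mu_3$.** Suppose that $\phi_3=-\mu_3$. By (3),

$$m_3=-\delta\mu_3-\mu_2\circ m_2,$$

and on any algebra where $m_3=0$ we have

$$m_4=\delta\phi_4+\mu_3\circ m_2 .$$

We exhibit an algebra with $m_3=0$ and $m_4\ne0$, contradicting (iii).

*Commutative case.* Let $R=x\mathbb Q[x]/(x^5)$. Let $D$ multiply $x,x^2,x^3,x^4$ by $0,1,-3,8$ respectively. Then $m_2(x,x)=x^2\eta$ and $m_2(x^2,x)=-4x^3\eta$, so

$$m_3(x,x,x)=(3-3)x^3\eta=0,\qquad m_3(x^2,x,x)=(-7+8-1)x^4\eta=0 .$$

Hence $m_3=0$. But $\phi_4=f\mu_4$ with $f\in\mathbb Z$, and $m_4(x,x,x,x)=(8f+6)x^4\eta\ne0$.

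*Associative case.* Let $R$ consist of the strictly upper triangular $5\times5$ matrices over $\mathbb Z/16$, with matrix units $e_{ij}$, $0\le i<j\le4$. Put $D(e_{ij})=d_{ij}e_{ij}$, where

$$d_{02}=5,\quad d_{13}=2,\quad d_{24}=1,\quad d_{03}=-7,\quad d_{14}=-3,$$

and all other $d_{ij}$ are $0$. The operation $m_3$ vanishes on non-composable triples of matrix units, and

$$m_3(e_{ij},e_{jk},e_{kl})=(2d_{ij}+3d_{jk}+2d_{kl}-d_{ik}-d_{jl}-d_{il})\,e_{il}\eta .$$

For $ijkl=0123,\ 1234,\ 0124,\ 0134,\ 0234$ the coefficient is $0,\ 0,\ 0,\ 16,\ 16$. Hence $m_3=0$.

On $(e_{01},e_{12},e_{23},e_{34})$ the term $\delta\phi_4$ vanishes, because $D$ kills these inputs and $e_{04}$. So $m_4$ takes the value $(5+2+1)e_{04}\eta\ne0$ there.

**Step 2: higher arities.** Suppose $\phi_j=\mu_j$ for all $j\le n$, where $n\ge3$, and put $z=\phi_{n+1}-\mu_{n+1}$. Let $c$ denote $b$ or $\Phi$, according to the case. By (3),

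$$m_n=c_n,\qquad m_{n+1}=c_{n+1}+\delta z .$$

Both $c$ and $m$ are hereditary. Therefore $\delta z=0$ on every algebra where $c_3=0$.

*Associative case.* Take $R=\mathbb Q\langle x_1,\dots,x_{n+1}\rangle$ and $D=\mathrm{id}$. (Multiplication by an odd element is one of the examples in [B].) Then $b_3=(1-1-1+1)\mu_3\eta=0$, while $\delta z(x_1,\dots,x_{n+1})=-nz\eta$. So $z=0$.

*Commutative case.* Take $R=\mathbb Q[x]$ and $D=d^2/dx^2$. Then $\Phi_2(u,v)=2u'v'\eta$ is a derivation in $v$, so $\Phi_3=0$. Writing $z=f\mu_{n+1}$, we get $\delta z(x,\dots,x)=f\,(n+1)n\,x^{n-1}\eta$. So $z=0$. ∎

## Appendix. Recursivity excludes permuted terms

This appendix supplies the step asserted in [M]. It uses only Theorem A.

**Proposition.** *In the associative case, recursive natural braces satisfying* (i)–(iii) *have $\phi_3=\mu_3$.*

Identify $x_{\sigma(1)}\cdots x_{\sigma(n)}$ with $\sigma\in\Sigma_n$, so that $\phi_n\in\mathbb Z[\Sigma_n]$. Let $f_n$ be the sum of the coefficients of $\phi_n$. Put $z=\phi_3-\mu_3=\sum z_\sigma\sigma$, so that $m_3=b_3+\delta z$.

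### A.1. Each $\phi_n$ is invertible

Place $M=\mathbb Z[\Sigma_n]/\mathbb Z[\Sigma_n]\phi_n$ in degree $1$. Add it to the free non-unital ring on $x_1,\dots,x_n$, with all products involving $M$ equal to zero. Let $\Delta$ send each permutation of $x_1\cdots x_n$ to its class in $M$, and kill $M$ and all other words.

On this ring $m_n=\Delta\phi_n=0$, and $\Delta$ vanishes on products of fewer than $n$ generators. Recursivity gives $\Delta=0$, so $M=0$. Thus $\phi_n$ has determinant $\pm1$ in every integral representation of $\Sigma_n$. In particular $f_n=\pm1$.

### A.2. We have $f_3=1$

Suppose $f_3=-1$. Take the test algebra with $R=x\mathbb Q[x]/(x^6)$ and $D(x^k)=d_kx^k$, where $d_1=0$. On it $\phi_n$ acts as $f_n\mu_n$. Let $\langle k_1\dots k_n\rangle$ be the scalar coefficient of $m_n(x^{k_1},\dots,x^{k_n})$. It is unchanged by reversing the sequence. From (3),

$$\begin{aligned}
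\langle111\rangle&=-d_3-2d_2,\\
\langle211\rangle&=-d_4-d_3+d_2,\\
\langle121\rangle&=-d_4-2d_3+3d_2,\\
\langle1111\rangle&=f_4d_4+2d_3+7d_2,\\
\langle2111\rangle&=f_4(d_5-d_2)+d_4+3d_3+2d_2,\\
\langle1211\rangle&=f_4(d_5-d_2)+2d_4+5d_3-5d_2,\\
\langle11111\rangle&=f_5d_5-4f_4d_2+3\langle111\rangle-2\langle1111\rangle .
\end{aligned}$$

Choose $(d_2,\dots,d_5)=(1,0,7,10)$ if $f_4=-1$, and $(0,1,-2,-1)$ if $f_4=1$. Then $m_4=0$, while $\langle11111\rangle$ equals $10f_5-2$ or $-f_5-3$ respectively. Both are nonzero, contradicting (iii).

### A.3. A test modulo 3

The five *faces* of a ternary operation $t$ at a word $abcd$ in the letters $x,y$ are

$$a\,t(b,c,d),\quad t(ab,c,d),\quad t(a,bc,d),\quad t(a,b,cd),\quad t(a,b,c)\,d,$$

numbered $0,\dots,4$. Apply (iii) to the free $\Delta$-ring on $x,y$ modulo the identity $m_3=0$. It shows that each $m_4(a,b,c,d)$ is an integer combination of faces of $m_3$.

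Let $\lambda$ be a $\mathbb Q$-valued linear functional on the monomials of degree $1$ with four letters. Assume it vanishes when $\Delta$ encloses one letter or all four. Its values on the faces of $t$ form a 5-tuple $[t]$ of functions of the word $abcd$. The tuple $h=[\delta\mu_3]$ lists the values of $\lambda$ on

$$a\Delta(bcd),\quad -\Delta(ab)cd,\quad -a\Delta(bc)d,\quad -ab\Delta(cd),\quad \Delta(abc)d,$$

so $h$ can be prescribed freely. We have $[m_3]=Bh+Zh$, where

$$Bh=[b_3]=(h_0+h_2+h_3,\ \ h_3-h_4,\ \ -h_0-h_2-h_4,\ \ h_1-h_0,\ \ h_1+h_2+h_4)$$

and $Zh=[\delta z]$. Regard $h$ as a function of the three arguments of a face, with any outside letter held fixed. Then

$$Zh(p_1,p_2,p_3)=\sum_\sigma z_\sigma\, h(p_{\sigma(1)},p_{\sigma(2)},p_{\sigma(3)}).$$

If $Bh+Zh$ is integer-valued, then (3) gives, modulo $\mathbb Z$,

$$0\equiv\lambda(m_4)\equiv-\lambda(\phi_3\circ m_2)=\sum_{i=1}^3(h+Zh)_i\equiv\sum_{i=1}^3(h-Bh)_i=-2(Bh)_2. \tag{4}$$

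For a vector space $V$ of $\mathbb Q$-valued functions on words, put

$$U=\{(\alpha,\alpha,-\alpha-\gamma,\gamma,\gamma):\alpha,\gamma\in V\}\subseteq\ker B .$$

**Lemma.** *Suppose $Z(U)=Z(V^5)$. Let $g\in Z(V^5)$ be integer-valued, with $g_1\equiv g_0+g_2$ and $g_3\equiv g_2+g_4$ modulo $3$. Then $g_2\equiv0\pmod 3$.*

*Proof.* The tuple $h=-\frac13(0,\,g_2+g_4,\,-g_2,\,g_0+g_2,\,0)$ satisfies $Bh\equiv-g/3\pmod{\mathbb Z}$. We use only spaces $V$ stable under permuting the four places. For these $Z(V^5)\subseteq V^5$, so $h\in V^5$. Add an element of $U$ to $h$ to arrange $Zh=g/3$. Now (4) says that $2g_2/3$ is integer-valued. ∎

### A.4. Constant functions

Let $N_{ij}=\sum_{\sigma(j)=i}z_\sigma$. By A.2, the rows and columns of $N$ sum to zero.

Let $V$ consist of the constant functions. Then $Zh=(0,\,N(h_1,h_2,h_3)^T,\,0)$, and $Z(U)=Z(V^5)$ because $N$ kills $(1,1,1)^T$. The lemma gives:

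$$\text{no integer vector in the image of }N\text{ is}\equiv(1,1,1)\pmod3. \tag{5}$$

The image lies in the plane of vectors with sum zero and misses $(1,1,-2)$. So $\operatorname{rank}N\le1$.

Put $s=\sum\operatorname{sgn}(\sigma)z_\sigma$. Apply A.1 to the sign and permutation representations. We get $1+s=\pm1$ and $1+\operatorname{tr}N=\det(I+N)=\pm1$.

On $\Sigma_3$, the function $\operatorname{sgn}+2\cdot\#\{\text{fixed points}\}-1$ equals $6$ at the identity and $0$ elsewhere. Hence

$$6z_\sigma=\operatorname{sgn}(\sigma)\,s+2\sum_jN_{\sigma(j)j}.$$

In particular $6z_{\rm id}=s+2\operatorname{tr}N$, where $s,\operatorname{tr}N\in\{0,-2\}$. By (ii), also $z_{\rm id}\in\{0,-2\}$. Therefore $s=\operatorname{tr}N=0$.

Suppose now that $z\ne0$. Then $N=uv^T\neq0$ with $u$ a primitive integer vector, and

$$z_\sigma=\tfrac13\sum_ju_{\sigma(j)}v_j,\qquad \sum u_i=\sum v_i=u\cdot v=0 .$$

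The statement of the lemma is unaffected by rescaling $Z$, so we may take

$$v=(u_2-u_3,\ u_3-u_1,\ u_1-u_2).$$

Since $\sum u_i=0$, we have $v_1\equiv v_2\equiv v_3\pmod3$. This residue is nonzero, since otherwise $\pm u$ would violate (5).

### A.5. Two letters

Let $V$ consist of the functions that are supported on words with two $x$'s and two $y$'s, are invariant under $x\leftrightarrow y$, and have sum zero. Write them as triples of values at $xxyy,\ xyxy,\ xyyx$. Then $\dim V=2$ and $\dim U=4$.

The formula for $z_\sigma$ evaluates $Zh$ as follows.

- On an ordering of arguments $p,q,q$ with $p$ in place $i$, its value is $u_i\sum_jv_j\,h(p\text{ in place }j)$.
- On three distinct arguments its value is $\sum_iu_i\kappa(p_i)$, where $\kappa(p)=\frac13\sum v_{\text{place of }p}\,h(\text{ordering})$, summed over the six orderings.

For the arguments $xy,x,y$, put $X=\kappa(x)-\kappa(xy)$ and $Y=\kappa(y)-\kappa(xy)$. Then $g=Zh$ has the form

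$$\begin{aligned}
g_0&=\theta\,(u_1,u_2,u_3),\\
g_1&=(Ku_1,\ Xu_2+Yu_3,\ Xu_3+Yu_2),\\
g_2&=(Xu_1+Yu_3,\ Xu_3+Yu_1,\ Ku_2),\\
g_3&=(Ku_3,\ Xu_1+Yu_2,\ Xu_2+Yu_1),\\
g_4&=\theta'(u_3,u_2,u_1).
\end{aligned} \tag{6}$$

Each $g_i$ has sum zero, so $K=X+Y$. These tuples therefore form a space of dimension at most $4$.

We check that $Z$ is injective on $U$. Let $h=(\alpha,\alpha,-\alpha-\gamma,\gamma,\gamma)$ and $Zh=0$. From $\theta=\theta'=0$ we get $\alpha=t(u_1,u_2,u_3)$ and $\gamma=t'(u_3,u_2,u_1)$ for some $t,t'\in\mathbb Q$. Next,

$$0=K=v_1tu_1-v_2(tu_3+t'u_1)+v_3t'u_3=\tfrac12(t'-t)\,|u|^2,$$

so $t=t'$. Finally, $g_1=0$ forces $X=Y$, and

$$0=3(X-Y)=t\big[(v_2-v_3)v_1+(v_1-v_3)^2-(v_1-v_2)v_3\big]=-6t\,v_1v_3 .$$

Hence $t=0$. By dimension, $Z(U)=Z(V^5)$, and this space contains every tuple (6) with $K=X+Y$.

Take $X=u_3$, $Y=u_1$ and $\theta'=-\theta=v_2$. Then, modulo $3$,

$$g_1-g_2=(-u_1v_2,\ *,\ -u_3v_1)\equiv g_0,\qquad g_3-g_2=(u_3v_2,\ *,\ u_1v_3)\equiv g_4 .$$

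The middle entries agree because all the triples have sum zero. But the middle entry of $g_2$ is $u_1^2+u_3^2$, which is nonzero modulo $3$ because $u_1\not\equiv u_3$. This contradicts the lemma. So $z=0$. ∎
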